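# Optimal excess risk of clustering in non-parametric hidden Markov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimax excess risk of clustering in hidden Markov models with any number of states and $s$-Hölder emission densities on $[0,1]^d$, a problem left open by Gassiat, Kaddouri and Naulet. Let $\beta=s/(2s+d)$. When the densities overlap by at most $\Lambda$, the rate is $(\Lambda/n)^\beta+n^{-s/(s+d)}$. When they are at bounded divergence from each other, the dependence between labels creates a margin condition, and the density estimation rate $n^{-\beta}$ is beaten. We find the exact rates for the Kullback–Leibler divergence and for Rényi divergences of order close to one. They are strictly slower than with a labelled training sequence, although labels do not change the rate of density estimation. For two states, we relate the local rate to the correlation dimension of the Blackwell measure. A single clusterer attains all the unsupervised rates up to constants.

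## 1. Introduction

To cluster observations is to decide which of them come from the same population. If the labels are independent, this requires a model for the populations. If they form a Markov chain, it does not. In the hidden Markov model (HMM)
$$
\mathbf X\sim \mathrm{Markov}(Q),\qquad Y_i\mid \mathbf X\overset{\rm ind}{\sim} f_{X_i},
$$
the emission densities $f_1,\dots,f_J$ are identifiable without parametric assumptions [10]. They can even be estimated at the same rate as if the labels were observed [1, 2, 8].

Gassiat, Kaddouri and Naulet [11] developed the decision theory of clustering in this model. They showed that the Bayes risk is driven by the overlap $\Lambda$ of the emission densities. For $s$-Hölder densities on the line, they bounded the excess risk of a plug-in rule by essentially $(\log n/n)^{s/(2s+1)}$. They asked for the optimal rate, and whether faster rates hold when the Bayes risk is small. Sharp results have since been obtained for two Gaussian populations [14]. To our knowledge, the bound of [11] is still the best in the non-parametric model, and no lower bound is known. We consider three questions.

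1. What is the optimal excess risk, and how does it depend on the overlap?
2. Can clustering be easier than estimating the emission densities?
3. Does the absence of labels change the rate?

With independent labels, the minimax excess risk of supervised classification is $n^{-\beta}$, where $\beta=s/(2s+d)$, even for densities bounded above and below [23]. Faster rates are obtained by assuming a margin condition [3, 16]. HMMs behave differently.

**Theorem 1 (Informal).** *If the overlap is at most $\Lambda$, the minimax excess risk of clustering is $(\Lambda/n)^\beta+n^{-s/(s+d)}$. Under a bound on the divergences between the emission laws, it is as follows.*

| Bounded divergence | No labels | Marginal density bounded below, or labelled training sequence ($J=2$) |
|---|---|---|
| None | $n^{-\beta}$ | $n^{-\beta}$ |
| Kullback–Leibler | $n^{-\beta}(\log n)^{-1-\beta}$ | $n^{-\beta}(\log n)^{-2}$ |
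| Rényi of order $1+\gamma$, $\gamma$ small | $n^{-\frac{(1+2\gamma)s}{2s+d+\gamma(s+d)}}$ | $n^{-\frac{(1+2\gamma)s}{2s+d}}$ |

The Bayes rule compares the likelihood ratio of $Y_i$ with a threshold set by the other observations. This threshold is random. It can concentrate sharply only when observations on both sides of $i$ almost rule out a state, and a bound on the divergence makes this rare.

The regularity of the threshold is related to Guivarc'h's theorem on stationary measures of products of independent random matrices [13], and to its extensions [12, 17]. Here the matrices are dependent, and we need a sharp exponent, uniformly over a class. For two states, the threshold is built from two copies of the Blackwell measure [4, 7]. The analogous convolution for the random field Ising chain is studied in [18]. We show that its fractal geometry determines a statistical rate, which can have any exponent in $(\beta,2\beta]$.

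Section 2 gives the setting, Section 3 the results and Section 4 the remaining questions. All proofs are in the supplementary material.

## 2. Setting and definitions

### 2.1. Notations

We write $\|\cdot\|$ for the sum of the absolute entries of an array, and $\circ$ for the entrywise product. The constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, may depend on the fixed quantities $J,d,s,R,\delta,\zeta,K,\gamma,b$ introduced below. Unless stated otherwise, they do not depend on $n$, $\theta$ or $\Lambda$. We take $n$ larger than such a constant. Put
$$
\beta=\frac{s}{2s+d},\qquad \varepsilon_n=n^{-\beta}.
$$

### 2.2. The model

The chain has $J\ge2$ states and the observations lie in $[0,1]^d$. The parameter is $\theta=(Q,f_1,\dots,f_J)$. Let $\Theta$ be the set of parameters satisfying the following uniform assumptions.

**Assumption 1.** The chain is stationary, with law $\pi$. All entries and all singular values of $Q$ are at least $\delta$.

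**Assumption 2.** $\int|\sum_jv_jf_j|\ge\zeta\|v\|$ for all $v\in\mathbb R^J$.

**Assumption 3.** Each $f_j$ has $s$-Hölder norm at most $R$. This norm controls the derivatives of order less than $\lceil s\rceil$, and the $(s-\lceil s\rceil+1)$-Hölder seminorms of the highest ones.

We take $\delta>0$ small enough for such a $Q$ to exist, $0<\zeta\le1/4$, and $R\ge R_0(J,d,s)$. We extend the process to all integer times and set
$$
f=\sum_jf_j,\qquad q=(f_j/f)_{j\le J},\qquad \Lambda(\theta)=\int\big(f-\max_jf_j\big).
$$
Let $L_\gamma(x)=(x^\gamma-1)/\gamma$ for $\gamma>0$, and $L_0=\log$. We use the subclasses
$$
\Theta[\Lambda]=\{\Lambda(\theta)\le\Lambda\},\qquad
\Theta_{\gamma,K}=\Big\{\max_{j,k}\int f_jL_\gamma(f_j/f_k)\le K\Big\},\qquad
\Theta^b=\{f\ge b\}.
$$
The divergence in $\Theta_{\gamma,K}$ is Kullback–Leibler for $\gamma=0$ and $\chi^2$ for $\gamma=1$. In general it is an increasing function of the Rényi divergence of order $1+\gamma$.

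### 2.3. The problem of clustering

We use the risks of [11]. A clusterer $g$ maps $Y_{1:n}$ to a partition of $\{1,\dots,n\}$. Its loss is
$$
1-\frac1n\max_M\sum_{\{B,B'\}\in M}|B\cap B'|,
$$
where $M$ ranges over the matchings between its blocks and those of the partition induced by $X_{1:n}$. The expected loss is $\mathcal R^{\rm clust}_n(\theta,g)$. We study
$$
\mathcal E_n(\theta,g)=\mathcal R_n^{\rm clust}(\theta,g)-\inf_{g'}\mathcal R_n^{\rm clust}(\theta,g'),\qquad
\mathcal M_n(\Theta')=\inf_g\sup_{\theta\in\Theta'}\mathcal E_n(\theta,g).
$$
We write $\mathcal M_n^{\rm lab}$ when $g$ may also use an independent labelled sequence $(X'_{1:n},Y'_{1:n})$ with the same parameter.

A classifier $h$ maps $Y_{1:n}$ to $\{1,\dots,J\}^n$. Its risk is the expected proportion of wrong labels. The smallest risk, $\mathcal R^\star$, is attained by the modes of the smoothing distributions $\phi_i=\mathbb P(X_i=\cdot\mid Y_{1:n})$. The regret $\mathrm{Reg}(h)$ is the risk of $h$ minus $\mathcal R^\star$. Finally, the margin $\Gamma$ is the difference between the two largest entries of $\mathbb P(X_0=\cdot\mid Y_l,\ l\in\mathbb Z)$.

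## 3. Main results

All upper bounds without labels are attained by the clusterer $\hat g$ of Section 3.5. It does not use $\Lambda$, $\gamma$, $K$ or $b$.

### 3.1. The role of the overlap

**Theorem 2.** *Uniformly in $\Lambda\in[0,J]$,*
$$
\mathcal M_n(\Theta[\Lambda])\asymp(\Lambda/n)^{\beta}+n^{-s/(s+d)}.
$$

In particular $\mathcal M_n(\Theta)\asymp n^{-\beta}$. The Bayes risk has order $\Lambda(\theta)$ unless this quantity is exponentially small [11]. Hence the risk of $\hat g$ is $1+o(1)$ times the Bayes risk whenever $\Lambda(\theta)\gg n^{-s/(s+d)}$. On the other hand, the exponentially small risks hoped for in [11, Section 5] cannot be reached uniformly over $\Theta[\Lambda]$, even when $\Lambda=0$.

### 3.2. Dependence creates a margin

**Theorem 3.** *For every $K$ there is $\gamma_0>0$ such that, for $\gamma\in[0,\gamma_0]$, $\theta\in\Theta_{\gamma,K}$ and $0<t\le1/2$,*
$$
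\mathbb P(\Gamma\le t\mid Y_0)\lesssim
\begin{cases}\log^{-2}(1/t),&\gamma=0,\\ t^{2\gamma},&\gamma>0.\end{cases}
$$

The proof does not use the smoothness of the densities. We can now state our main result.

**Theorem 4.** *Let $K\ge K_0(J,d,s,\delta)$ and $\gamma\in[0,\gamma_0]$. Then*
$$
\mathcal M_n(\Theta_{\gamma,K})\asymp
\begin{cases}n^{-\beta}(\log n)^{-1-\beta},&\gamma=0,\\[2pt]
n^{-\frac{(1+2\gamma)s}{2s+d+\gamma(s+d)}},&\gamma>0.\end{cases}
$$

The second exponent is larger than $\beta$, and the classes $\Theta_{\gamma,K}$ decrease with $\gamma$. So a bound on the $\chi^2$ divergences, or on the likelihood ratios, always gives a polynomial gain over $n^{-\beta}$.

### 3.3. The price of missing labels

**Theorem 5.** *Let $K,\gamma$ be as in Theorem 4, and let $0<b\le b_0(J,d,\delta)$. Then*
$$
\mathcal M_n(\Theta_{\gamma,K}\cap\Theta^b)\asymp\mathcal M^{\rm lab}_n(\Theta_{\gamma,K}\cap\Theta^b)\asymp
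\begin{cases}n^{-\beta}(\log n)^{-2},&\gamma=0,\\ n^{-(1+2\gamma)\beta},&\gamma>0.\end{cases}
$$
*If $J=2$, then $\mathcal M_n^{\rm lab}(\Theta_{\gamma,K})$ also has this order. Without a bound on the divergence, $\mathcal M_n(\Theta^b)\asymp\mathcal M_n^{\rm lab}(\Theta^b)\asymp n^{-\beta}$ for every $J$.*

Thus, for $J=2$ and $\gamma>0$, missing labels cost a power of $n$ on $\Theta_{\gamma,K}$. The loss comes from rare observations that almost reveal their state. In the region where they fall, the smaller emission density sets the threshold for their neighbours. With labels, this density is estimated from its own sample. Without labels, it must be separated from the larger density.

### 3.4. A key quantity for two states

Let $J=2$. The Blackwell measure $\mu_\theta$, in its predictive form, is the law of $U=2\,\mathbb P(X_0=1\mid Y_l,\ l<0)-1$. Its correlation integral is
$$
\mathcal C_\theta(t)=\mu_\theta\otimes\mu_\theta\{(u,u'):|u-u'|\le t\}.
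$$
Let $\mathcal N_n(\theta)$ be the set of $\theta'\in\Theta$ with $Q'=Q$ and $\max_j\sup|f'_j-f_j|\le\varepsilon_n$.

**Theorem 6.** *Let $J=2$ and $\theta\in\Theta^b$ for some $b>0$.*

*(i) We have $\mathcal E_n(\theta,\hat g)\lesssim\varepsilon_n\mathcal C_\theta(\varepsilon_n)$.*

*(ii) Suppose that $Q$ is symmetric, that $f_2(y)=f_1(\mathbf 1-y)$, and that $f_1=f_2$ on some cube. Suppose also that Assumptions 2 and 3 hold with a larger $\zeta$ and a smaller $R$. Then, with constants depending on $\theta$,*
$$
\mathcal M_n(\mathcal N_n(\theta))\asymp\sup_{\theta'\in\mathcal N_n(\theta)}\mathcal E_n(\theta',\hat g)\asymp\varepsilon_n\mathcal C_\theta(\varepsilon_n).
$$

If $\mu_\theta$ has correlation dimension $D=\lim_{t\to0}\log\mathcal C_\theta(t)/\log t$, this rate is $n^{-(1+D)\beta+o(1)}$.

**Example 1.** Let $s\le1$ and $0<p<1$. Take $f_1=1+\psi$ and $f_2=1-\psi$, where
$$
\psi(y)=\operatorname{sign}(y_1-\tfrac12)\big(|y_1-\tfrac12|-\tfrac p2\big)_+ .
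$$
An observation is then uninformative with probability $p$. Let $Q$ be symmetric with second eigenvalue $\lambda$, where $0<|\lambda|<1$. The rate in Theorem 6(ii) is
$$
\begin{cases}
n^{-2\beta},&p^2<|\lambda|,\\
n^{-2\beta}\log n,&p^2=|\lambda|,\\
n^{-\beta(1+2\log p/\log|\lambda|)},&p^2>|\lambda|.
\end{cases}
$$
So the transition matrix enters the exponent, and there is a phase transition.

### 3.5. Reaching the optimal rates

Fix a partition of $[0,1]^d$ into cubes $A_k$, fine enough that each density in Assumption 3 is within $\zeta/2$ of its histogram in $L^1$. The number of cubes does not depend on $n$. Let $Z_i$ be the index of the cube containing $Y_i$, and let $O_{jk}=\int_{A_k}f_j$.

The pair $\vartheta=(Q,O)$ lies in the compact set $\mathcal K$ of pairs of stochastic matrices satisfying Assumption 1 and $\|v^\top O\|\ge\zeta\|v\|/2$ for all $v$. The density of $Y_i$ on the event $\{Z_{i+1}=k\}$ is
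$$
u_k=\sum_jf_j\,\pi_j(QO)_{jk}\le f. \tag{1}
$$
As in the spectral methods of [1, 9], the next observation serves as a noisy label. Split the sample into two consecutive halves and do the following on each.

1. Choose $\hat\vartheta\in\mathcal K$ whose law for $(Z_1,Z_2,Z_3)$ is closest to the empirical law of consecutive triples.
2. Estimate each $u_k$ by Proposition S4 below.
3. Solve (1) by least squares, with $\hat\vartheta$ and $\hat u_k$ in place of $\vartheta$ and $u_k$. Let $\hat f_j$ be the positive part of the solution.

Permute the states of the second estimate to bring its $\hat\vartheta$ closest to the first. Label each half by the modes of its own smoothing distributions, computed with the estimates from the other half. These use only $\hat Q$ and $\hat q=(\hat f_j/\sum_k\hat f_k)_j$, which we take uniform where all $\hat f_j$ vanish. The resulting partition is $\hat g$.

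## 4. Discussions and Perspectives

**Larger $\gamma$.** Our $\gamma_0$ is small and has not been optimized. For $\gamma>\gamma_0$ we prove a polynomial gain but do not find the exact minimax exponent. Theorem 6 suggests that it involves the smallest dimension of a Blackwell measure in the class.

**Labels with more than two states.** Without a lower bound on $f$, the labelled upper bound of Theorem 5 is proved only for $J=2$.

**Adaptation and degenerate chains.** The clusterer uses $J,s,R,\delta,\zeta$. We do not treat unknown smoothness, slow mixing [14] or the frontier to independence [2].

# Supplementary material

We use the notation
$$
e(a)=(a/n)^\beta,\qquad r(a)=e(a)/a,\qquad a_0=n^{-s/(s+d)},\qquad \rho=\frac{1-\delta}{1+\delta}.
$$
Note that $e(a_0)=a_0$, and that $ar(a)^2=n^{-2\beta}a^{2\beta-1}$ is a negative power of $a$.

## S1. Common elements to the proofs

**Lemma S1.** *The following hold on $\Theta$.*

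*(a) Cut the time axis at $k$ places. The joint law of the resulting blocks has a density in $[\delta^k,\delta^{-k}]$ with respect to the product of their laws. Given any observations other than $Y_i$, each value of $X_i$ has probability at least $\delta^2$, and $Y_i$ has a density between $\delta^2f$ and $f$.*

*(b) Let $\phi_i,\phi_i'$ be smoothing distributions computed from matrices $Q,Q'$ satisfying Assumption 1 and normalized likelihood vectors $(q_l),(q'_l)$. Then*
$$
\|\phi_i-\phi_i'\|\lesssim\|Q-Q'\|+\sum_l\rho^{|l-i|}\|q_l-q'_l\|.
$$
*This covers the removal of an observation, which amounts to making $q_l$ uniform.*

*(c) Let $W_i\in[-1,1]$ be a fixed function of $(X_l,Y_l)_{i\le l\le i+m}$. With $c$ depending also on $m$,*
$$
\mathbb P\Big(\Big|\frac1N\sum_{i\le N}W_i-\mathbb EW_1\Big|\ge t\Big)\le2\exp\Big(-\frac{cNt^2}{\mathbb EW_1^2+t}\Big).
$$

*(d) Given $Y_{1:n}$, for any fixed $x_{1:n}$, the average $n^{-1}\sum_i\mathbf 1\{X_i=x_i\}$ deviates from its conditional mean by more than $t$ with probability at most $2\exp(-cnt^2)$.*

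*(e) For $v\in\mathbb R^J$, we have $\mathbb P\big(|\langle v,q(Y_i)\rangle|\ge c\|v\|\ \big|\ Y_l,\,l\ne i\big)\ge c$.*

*(f) If $\theta,\theta'$ have the same $Q$ and the same $f$, the Kullback–Leibler divergence between their laws for $Y_{1:N}$ is at most $CNA$, where $A=\sum_j\int(f_j-f_j')^2/f$.*

*Proof.* (a) Each cut contributes a factor $Q_{xx'}/\pi_{x'}\in[\delta,1/\delta]$. Also, $\mathbb P(X_i=j\mid X_{i-1}=x,X_{i+1}=x')\ge Q_{xj}Q_{jx'}$.

(b) This is the usual forgetting argument; compare [9]. We have $\phi_i\propto u\circ q_i\circ v$, where the forward and backward messages follow $u\mapsto Q^\top(q_l\circ u)$ and $v\mapsto Q(q_l\circ v)$. By Birkhoff's theorem [6], both maps contract Hilbert's projective metric by the factor $\rho$. Normalized messages have entries at least $\delta/J$. So changing $(Q,q_l)$ in one step moves the output by at most $C(\|Q-Q'\|+\|q_l-q_l'\|)$ in that metric. Sum these errors, and use that $\pi$ is Lipschitz in $Q$.

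(c) The windows form a Markov chain with bounded mixing time, so this is Paulin's Bernstein inequality [20, Section 3].

(d) This follows from the conditional sub-Gaussian bound in [11, Section S6], based on [20].

(e) We have $\int|\langle v,q\rangle|f\ge\zeta\|v\|$, $|\langle v,q\rangle|\le\|v\|$ and $\int f=J$. Hence $f$ has mass at least $\zeta/2$ on $\{|\langle v,q\rangle|\ge\zeta\|v\|/(2J)\}$. Apply (a).

(f) The one-step predictive densities $\sum_j u_jf_j$ and $\sum_j u_j'f_j'$ are at least $\delta f$. Their $\chi^2$ divergence is therefore at most $C(\|u-u'\|^2+A)$. By (b) and Jensen's inequality, $\mathbb E\|u-u'\|^2\lesssim\mathbb E\|q(Y_0)-q'(Y_0)\|^2\lesssim A$. The chain rule concludes. ∎

Some of our rates are faster than $n^{-1/2}$, so we need a more precise comparison of clustering and classification than in [11]. Call $Y_{1:n}$-measurable index sets $V_1,\dots,V_{J-1}$ *anchors* if, for a constant $\kappa\in(0,1]$, the following holds with probability at least $1-C\exp(-cn)$: for each $j$,
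$$
|V_j|\ge\kappa n,\qquad \phi_i(j)\ge\max_{k\ne j}\phi_i(k)+\kappa\quad\text{for all }i\in V_j .
$$

**Lemma S2.** *(i) Every clusterer satisfies $\mathcal R_n^{\rm clust}(\theta,g)\ge\mathcal R^\star-C\sqrt{\log n/n}$.*

*(ii) If anchors exist, there is a classifier $h$, built only from $g$ and the anchors, such that*
$$
\mathcal R_n^{\rm clust}(\theta,g)\ge\mathcal R^\star+c\,\mathrm{Reg}(h)-C\exp(-cn).
$$

*Proof.* Condition on $Y_{1:n}$. A matching gives distinct labels to some blocks of $g$. Give the label $0$ to the other blocks, and put $\phi_i(0)=0$. This yields at most $(n+1)^J$ labellings $x$. The loss is $1-\max_xS(x)$, where $S(x)=n^{-1}\sum_i\mathbf 1\{X_i=x_i\}$. Write the conditional mean of $S(x)$ as $S^\star-\mathrm{reg}(x)$, with $S^\star=n^{-1}\sum_i\max_j\phi_i(j)$. Since $\mathrm{reg}\ge0$, Lemma S1(d) and a union bound give (i).

For (ii), let $h_i$ be the smallest $j<J$ such that the block of $i$ contains more than half of $V_j$. Let $h_i=J$ if there is none. Work on the event defining the anchors. If $\mathrm{reg}(x)<\kappa^2/2$, then for each $j<J$, $x$ gives the label $j$ to more than half of $V_j$. It follows that $x_i\in\{0,h_i\}$ for all $i$, so $S(x)\le S(h)$.

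Except with conditional probability $C\exp(-cn)$, the score $S(h)$ and all the $S(x)$ are within $\kappa^2/16$ of their means. Then
$$
\max_xS(x)\le\max\{S(h),\,S^\star-7\kappa^2/16\}.
$$
The right side equals $S(h)$ if $\mathrm{reg}(h)\le\kappa^2/4$, and is at most $S^\star-\kappa^2/8$ otherwise. In both cases the conditional mean of $\max_xS(x)$ is at most $S^\star-\kappa^2\mathrm{reg}(h)/8+C\exp(-cn)$. ∎

In the other direction, the clustering risk of the partition induced by a classifier is at most its classification risk. In particular $\inf_g\mathcal R_n^{\rm clust}(\theta,g)\le\mathcal R^\star$.

## S2. Proof of Theorem 3

We will choose a small constant $\eta\le\min\{\beta/4,\ d/(8s),\ 1/(2\lceil s\rceil)\}$ and take $\gamma_0=\eta$. For $\gamma\le\eta$, define
$$
G(x)=1+\eta L_\gamma(x\vee1),\qquad w(t)=1/G(1/t),\qquad \Xi(y)=1/\min_jq_j(y).
$$
We have $L_\gamma(xy)=L_\gamma(x)+L_\gamma(y)+\gamma L_\gamma(x)L_\gamma(y)$ and $L_\gamma\le L_\eta$. Hence $G(xy)\le G(x)G(y)$, and
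$$
G(x)\le x^\eta,\qquad w(t)\le w(xt)\le x^\eta w(t)\qquad(x\ge1). \tag{2}
$$
For $t\le1/2$, we have $w(t)\asymp t^\gamma$ if $\gamma>0$, and $w(t)\asymp1/\log(1/t)$ if $\gamma=0$.

The negative part of $f_jL_\gamma(f_j/f_k)$ is at most $f_k$. Since $f\le J\max_j f_j$, it follows that on $\Theta_{\gamma,K}$, for any constant $C_1\ge1$,
$$
\int f\,L_\gamma(C_1\Xi)\le C(1+K), \tag{3}
$$
with $C$ independent of $\gamma\le1$ and of $\eta$. The next proposition contains Theorem 3.

**Proposition S3.** *If $\eta$ is small enough, then for $\theta\in\Theta_{\gamma,K}$ and $t>0$ we have $\mathbb P(\Gamma\le t\mid Y_0)\lesssim w(t)^2$. Moreover, for all $l\in\mathbb Z$,*
$$
\mathbb P(\Gamma\le t\mid Y_l)\lesssim\rho^{-|l|/4}\,w(t)\min\{1,\,w(t)G(\Xi(Y_l))\}.
$$

*Proof.* We may assume $t\le1/(2J)$. For $j\ne k$, let $T$ be the log-odds of $X_0=j$ against $X_0=k$ given $(Y_l)_{l\neq0}$, and let $x=\log(f_k/f_j)(Y_0)$. If $\Gamma\le t$, then $|T-x|\le2Jt$ for some pair $j\ne k$. By (2), it suffices to fix the pair and bound the probability of $|T-x|\le t$. Let $\mathcal F_m=\sigma(Y_{-m:m})$.

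*Step 1: nested intervals.* Write $T=T^-+T^+$, where $T^-=\log(u_j/u_k)$ and $T^+=\log(v_j/v_k)$ come from the forward and backward messages at time $0$. With $D_l=\operatorname{diag}q(Y_l)$, put
$$
M_m^+=QD_1Q\cdots D_mQ,\qquad M_m^-=Q^\top D_{-1}Q^\top\cdots D_{-m}Q^\top .
$$
We describe the right side; the left is identical, with $Q^\top$ in place of $Q$. We have $v\propto M_m^+D_{m+1}v'$, where $v'$ is a probability vector with entries at least $\delta/J$ that depends only on $(Y_l)_{l>m+1}$.

Let $\alpha,\alpha'$ be rows $j,k$ of $M_m^+$, both scaled by the factor that makes $\|\alpha'\|=1$. Then $\alpha'_z\ge\delta/J$ and $\alpha_z/\alpha'_z\in[\delta,1/\delta]$ for every state $z$. Let $I_m^+$ be the smallest interval containing the numbers $\log(\alpha_z/\alpha_z')$. The ratios at later steps, and $\exp(T^+)$, are weighted averages of the $\alpha_z/\alpha_z'$. So the intervals are nested and contain $T^+$. We claim that
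$$
|I_0^+|\ge c,\qquad \frac{|I_m^+|}{C_1\Xi(Y_{m+1})}\le|I^+_{m+1}|\le\rho|I_m^+|. \tag{4}
$$
The last inequality is Birkhoff's theorem. For the middle one, let $\kappa$ be any of the ratios at step $m+1$. The lower bound on the singular values of $Q$ gives
$$
|I_{m+1}^+|\gtrsim\|(\alpha-\kappa\alpha')D_{m+1}Q\|\gtrsim\frac{\|\alpha-\kappa\alpha'\|}{\Xi(Y_{m+1})}\gtrsim\frac{|I_m^+|}{\Xi(Y_{m+1})}.
$$
The same lower bound keeps row $j$ of $Q$ away from every multiple of row $k$, which gives $|I_0^+|\ge c$.

*Step 2: a chance to escape at every scale.* Let $\Delta_m=\max(|I_m^-|,|I_m^+|)$. We claim that, for some $c_0\in(0,1)$,
$$
\mathbb P\big(|T-x|\ge2c_0\Delta_m\mid\mathcal F_m\big)\ge c_0 .
$$
Suppose that $\Delta_m=|I_m^+|$, and condition on all observations except $Y_{m+1}$. This fixes $x'=x-T^-$. If $x'$ is farther than $\Delta_m$ from $I_m^+$, the claim is clear. Otherwise $x'$ is bounded, and
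$$
|T^+-x'|\gtrsim|e^{T^+}-e^{x'}|
=\frac{|\langle(\alpha-e^{x'}\alpha')\circ v',\,q(Y_{m+1})\rangle|}{\langle\alpha'\circ v',\,q(Y_{m+1})\rangle}.
$$
The denominator is at most $1$, and $\|(\alpha-e^{x'}\alpha')\circ v'\|\gtrsim\Delta_m$. Lemma S1(e) proves the claim.

Fix $m_0$ with $2\rho^{m_0}\le c_0$. By (4), the event
$$
E_m=\big\{\operatorname{dist}(x,\,I^-_{m+m_0}+I^+_{m+m_0})\ge c_0\Delta_m\big\}\in\mathcal F_{m+m_0}
$$
satisfies $\mathbb P(E_m\mid\mathcal F_m)\ge c_0$. The constants $C_1,c_0,m_0$ do not depend on $\eta$ or $\gamma$.

*Step 3: a potential.* Let $G_l=G(C_1\Xi(Y_l))$. By (3) and Lemma S1(a), its expectation given all other observations is at most $A=1+C\eta(1+K)$. Choose $\eta$ so that $A^{2m_0}\le1+c_0/2$ and $A^2\le\rho^{-1/4}$. Put
$$
\Psi_m=\prod_{\pm}\min\big\{1,\ w(t)\,G(1/|I_m^\pm|)\big\}.
$$
By (4), $\Psi_m\le\Psi_{m+1}\le\Psi_mG_{m+1}G_{-m-1}$.

Fix $m$ and let $n_i=m+im_0$. Let $N$ be the first $i\ge0$ for which $E_{n_i}$ occurs; it is almost surely finite. Put $z_i=\mathbb E[\Psi_{n_i}\mathbf 1\{N\ge i\}\mid\mathcal F_m]$. Since $\{N\ge i\}\in\mathcal F_{n_i}$,
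$$
z_{i+1}\le\mathbb E\big[(\Psi_{n_{i+1}}-\Psi_{n_i}\mathbf 1_{E_{n_i}})\mathbf 1\{N\ge i\}\mid\mathcal F_m\big]\le(1-c_0/2)z_i .
$$
If $|T-x|\le t$, then $\Delta_{n_N}\le t/c_0$, and so $\Psi_{n_N}\ge c_0^2$ by (2). Therefore
$$
\mathbb P(|T-x|\le t\mid\mathcal F_m)\le c_0^{-2}\sum_iz_i\lesssim\Psi_m .
$$
For $m=0$ this is at most $Cw(t)^2$. For $m=|l|\ge1$,
$$
\Psi_m\lesssim w(t)\min\{1,w(t)G_l\}\prod_{0<|i|\le m,\ i\ne l}G_i .
$$
Integrating the factors of the last product one at a time gives at most $A^{2m}\le\rho^{-m/4}$. ∎

## S3. Analysis of the clusterer

### S3.1. Density estimation at every level

We need accuracy $e(a)$ wherever a density is at most $a$. This accuracy appears, for pointwise loss, in the work of Patschkowski and Rohde [19]. We prove an integrated version for all $s$, with no logarithmic loss. The construction uses Birgé's tournaments [5] and a test statistic of the type used in [21].

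**Proposition S4.** *Suppose that we observe $N\asymp n$ consecutive pairs $(Y_i,B_i)$, where $B_i\in\{0,1\}$ is a fixed function of $(X_i,Y_{i+1})$. Let $u$ be the density of $Y_i$ on $\{B_i=1\}$. There is an estimator $\hat u\ge0$ whose error $\Delta=|\hat u-u|$ satisfies*
$$
\mathbb E\int_{\{u\le a\}}\min(\Delta^2,a\Delta)\lesssim e(a)^2\qquad\text{for all }a\ge a_0. \tag{5}
$$
*If $u$ is bounded below by a constant $b'>0$, then also $\sup_y\mathbb E\Delta(y)^3\lesssim\varepsilon_n^3$.*

*Proof.* The function $u$ is a combination of the $f_j$ with nonnegative weights of sum at most one. Its Hölder norm is therefore at most $R$. We use the levels $a=2^ia_0$, $i\ge0$, up to the first one exceeding $R$.

*Step 1: a local model.* Fix a level $a$. Partition $[0,1]^d$ into cubes of side $\ell\asymp(a/n)^{1/(2s+d)}$, and work on one cube. Let $H^2(p,p')=\int(\sqrt p-\sqrt{p'})^2$ and $p_0=u+a$. Let $\mathcal P$ be the set of polynomials of degree less than $\lceil s\rceil$ with values in $[0,C]$ on the cube, for a large constant $C$. It lies in a space of fixed dimension $D$. A Taylor polynomial, shifted upwards, gives $\bar p\in\mathcal P$ with $0\le\bar p-p_0\lesssim\ell^s$. Thus $H^2(\bar p,p_0)\lesssim\ell^{2s+d}/a\lesssim1/n$.

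For $p,p'\in\mathcal P$, put $\psi=(p'-p)/(p+p')$ and $W=\int\psi\,(p'-p)$. Then
$$
|\psi|\le1,\qquad \int\psi^2p\le W,\qquad H^2(p,p')\le W\le2H^2(p,p').
$$

*Step 2: packing.* We show that an $H$-ball of $\mathcal P$, with centre $p_*$ and radius $t$, contains at most $(1+24x^2)^D$ points at mutual distances at least $t/x$. Consider the norm
$$
|v|_*=\inf_{v=v_1+v_2}\big\{t^{-1}\|v_1/\sqrt{p_*}\|_{L^2}+t^{-2}\|v_2\|_{L^1}\big\}.
$$
For $p$ in the ball, the identity $p-p_*=2\sqrt{p_*}(\sqrt p-\sqrt{p_*})+(\sqrt p-\sqrt{p_*})^2$ gives $|p-p_*|_*\le3$. For $p,p'$ in the ball, $\|\psi\sqrt{p_*}\|_{L^2}\le\sqrt W+t\le4t$, and so $H^2(p,p')\le W\le4t^2|p'-p|_*$. The points are thus $1/(4x^2)$-separated in a norm ball of radius $3$. Comparing volumes gives the bound.

*Step 3: a tournament.* Extend $\psi$ by zero outside the cube, and define
$$
S(p,p')=\frac1N\sum_iB_i\psi(Y_i)+\int\psi\Big(a-\frac{p+p'}2\Big)=-S(p',p).
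$$
Suppose that $H_0=H(p,p_0)\le H(p,p')/10$. By the Cauchy–Schwarz inequality,
$$
\mathbb ES=\int\psi(p_0-p)-\frac W2\le H_0(H_0+2\sqrt W)-\frac W2\le-\frac W4 .
$$
Also $\int\psi^2u\le(H_0+\sqrt W)^2\le2W$. Lemma S1(c) gives $\mathbb P(S\ge0)\le2\exp(-cnH^2(p,p'))$.

Take a maximal $n^{-1/2}$-separated subset of $\mathcal P$. Within this finite net, let $\hat p$ minimize
$$
\mathrm{crit}(p)=\max\{H(p,p'):S(p,p')\ge0\}.
$$
Antisymmetry implies $H(\hat p,p)\le\mathrm{crit}(p)$ for every $p$ in the net. Take $p$ nearest to $\bar p$. For large $x$, Step 2 and a union bound over dyadic shells give
$$
\mathbb P\big(\mathrm{crit}(p)>x/\sqrt n\big)\le\sum_{i\ge0}C(4^ix^2)^D\exp(-c4^ix^2)\le C\exp(-cx^2). \tag{6}
$$
Put $\hat u_a=\hat p-a$ on each cube. Summing over the cubes,
$$
\mathbb E\int\big(\sqrt{\hat u_a+a}-\sqrt{u+a}\big)^2\lesssim\frac1{n\ell^d}\asymp\frac{e(a)^2}a. \tag{7}
$$

*Step 4: combining the levels.* Let $k_{a_0}(x)=\min(x_+,a_0)$, and $k_a(x)=\min((x-a/2)_+,a/2)$ for the other levels. Then $u=\sum_ak_a(u)$. Define
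$$
\hat u=\sum_ak_a(\hat u_a),\qquad \Delta_a=|k_a(\hat u_a)-k_a(u)|.
$$
As a function of $\sqrt{x+a}$, $k_a(x)$ is $C\sqrt a$-Lipschitz. So (7) gives $\mathbb E\int\Delta_a^2\lesssim e(a)^2$.

Fix $a\ge a_0$. By Minkowski's inequality, $\Delta'=\sum_{a'<4a}\Delta_{a'}$ satisfies $\mathbb E\int\Delta'^2\lesssim e(a)^2$. If $a'\ge4a$ and $u\le a$, then $\Delta_{a'}\ne0$ forces $\hat u_{a'}>a'/2$. In that case $\Delta_{a'}\le a'\lesssim(\sqrt{\hat u_{a'}+a'}-\sqrt{u+a'})^2$. Hence $\Delta''=\sum_{a'\ge4a}\Delta_{a'}$ satisfies
$$
\mathbb E\int_{\{u\le a\}}\Delta''\lesssim\sum_{a'\ge4a}\frac{e(a')^2}{a'}\lesssim \frac{e(a)^2}a .
$$
Now (5) follows from $\min(\Delta^2,a\Delta)\le4\Delta'^2+2a\Delta''$.

For the last assertion, equivalence of norms on polynomials gives $\sup|\hat p-\bar p|\lesssim\ell^{-d/2}H(\hat p,\bar p)$. By (6),
$$
|\hat u_a(y)-u(y)|\lesssim Z\,e(a)/\sqrt a,
$$
where $Z\geq 1$ has uniformly sub-Gaussian tails. The boundedly many levels above $b'/2$ therefore contribute $O(\varepsilon_n)$ in $L^3(\mathbb P)$. At a lower level, $\Delta_a(y)\le a$, and $\Delta_a(y)=0$ unless $|\hat u_a(y)-u(y)|\ge b'/2$. Since $e(a)/\sqrt a\le\sqrt{a_0}$, this has probability at most $C\exp(-c/a_0)$. These levels are negligible. ∎

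### S3.2. The parametric part

Let $P_\vartheta$ be the law of $(Z_1,Z_2,Z_3)$, and let $\vartheta^\tau$ denote $\vartheta$ with its states permuted by $\tau$.

**Lemma S5.** *On $\mathcal K$, we have $\min_\tau\|\vartheta^\tau-\vartheta'\|\lesssim\|P_\vartheta-P_{\vartheta'}\|$.*

*Proof.* We have $P_\vartheta=\sum_jx_j\otimes o_j\otimes z_j$, where $x_j,o_j,z_j$ are the rows of $Q^\top\operatorname{diag}(\pi)O$, $O$ and $QO$. Each of the three families is linearly independent. Such a decomposition is unique up to order and scaling [15]. The scaling is fixed because $o_j$ and $z_j$ are probability vectors. So $P_\vartheta$ determines $\vartheta$ up to a permutation.

The differential of $\vartheta\mapsto P_\vartheta$ is also injective on directions with zero row sums. Suppose that $\dot P=0$. Applying dual vectors of $x_j$ and $z_j$ to the first and third factors shows that $\dot o_j$ is a multiple of $o_j$. Its entries sum to zero, so $\dot o_j=0$. Similarly $\dot z_j=0$, and then $\dot Q=0$.

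If the lemma failed, there would be a sequence of optimally aligned pairs with $\|P_\vartheta-P_{\vartheta'}\|/\|\vartheta-\vartheta'\|\to0$. By compactness and uniqueness, a subsequence would have a common limit. A limit of the normalized differences would then lie in the kernel of the differential, which is impossible. ∎

By Lemma S1(c), after a permutation depending only on $\theta$ and on the half used, $\sqrt n\|\hat\vartheta-\vartheta\|$ has sub-Gaussian tails. We apply this permutation to each half from now on, and call $\hat h$ the resulting classifier. Distinct permutations of $\vartheta$ are at distance at least $c$. So $\hat g$ is the partition induced by $\hat h$, except with probability $C\exp(-cn)$.

Define the bounded random function
$$
\hat r(y)=\|\hat Q-Q\|+\|\hat q(y)-q(y)\| .
$$
The pseudo-inverse in (1) is Lipschitz on $\mathcal K$, so $\hat r\lesssim\|\hat\vartheta-\vartheta\|+\min\{1,\sum_k|\hat u_k-u_k|/f\}$.

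From now on, sums over $a$ run over $a\in a_02^{\mathbb Z}$ with $a\le2JR$, and $\mathcal L_a=\{a/2<f\le a\}$. Since $u_k\le f$, Proposition S4 gives
$$
\mathbb E\int_{\mathcal L_a}\hat r^2\lesssim\min\{1,r(a)^2\}. \tag{8}
$$
On $\Theta^b$, each $u_k$ is bounded below, so that
$$
\sup_y\mathbb E\,\hat r(y)^3\lesssim\varepsilon_n^3. \tag{9}
$$

### S3.3. From estimation errors to regret

**Lemma S6.** *With $\hat r$ taken independent of $(Y_l)_{l\in\mathbb Z}$, and with the maximum over the two halves understood,*
$$
\mathrm{Reg}(\hat h)\lesssim\frac1n+\sum_{l\in\mathbb Z}\rho^{|l|/2}\,\mathbb E\big[\hat r(Y_l)\mathbf 1\{\Gamma\le C\hat r(Y_l)\}\big]. \tag{10}
$$
*If $\theta\in\Theta^b$ and $\mathbb P(\Gamma\le x\varepsilon_n)\le xA$ for all $x\ge1$, then $\mathrm{Reg}(\hat h)\lesssim\varepsilon_nA+1/n$.*

*Proof.* Let $i$ be at distance $m$ from the ends of its half. By Lemma S1(b), at a cost $C\rho^m$, we may compute the conditional regret at $i$ from the true smoothing distribution given that half only. This regret is nonnegative. By Lemma S1(a), at the cost of a factor $1/\delta$, we may then take the estimates independent of that half. Extend the half to a stationary two-sided sequence independent of the estimates, and pass to the two-sided smoothing distribution at a further cost $C\rho^m$.

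Shift $i$ to $0$. However ties are broken, the remaining regret is at most $D\mathbf 1\{\Gamma\le D\}$, where $D$ is the distance between the estimated and true smoothing distributions. Lemma S1(b) gives
$$
D\le C\max\Big\{\rho^m,\ \max_l\rho^{|l|/2}\hat r(Y_l)\Big\}.
$$
The map $D\mapsto D\mathbf 1\{\Gamma\le D\}$ is nondecreasing. Bounding the maximum by a sum and averaging over $i$ proves (10).

On $\Theta^b$, (9) bounds each expectation in (10) by $C\,\mathbb E\min(\varepsilon_n,\varepsilon_n^3/\Gamma^2)$. Splitting $\Gamma/\varepsilon_n$ dyadically bounds this by $C\varepsilon_nA\sum_k2^{-k}$. ∎

## S4. Proof of the upper bounds in Theorems 2, 4 and 5

### S4.1. Theorem 2

Let $c_1=\delta^2/8$ and $\mathcal A=\{\max_jq_j\le1-c_1\}$, so that $\int_{\mathcal A}f\le\Lambda/c_1$. If $q_j(Y_i)>1-c_1$, then Lemma S1(a) shows that state $j$ has posterior probability at least $3/4$, whatever the other observations. In particular $\Gamma\ge1/2$ when $Y_0\notin\mathcal A$.

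We split each expectation in (10) and use (8). The event $Y_0\notin\mathcal A$ contributes at most
$$
C\,\mathbb E\int f\hat r^2\lesssim\sum_aa\min\{1,r(a)^2\}\lesssim a_0. \tag{11}
$$
For $l=0$, the Cauchy–Schwarz inequality on each $\mathcal L_a$ bounds the contribution of $Y_0\in\mathcal A$ by
$$
\mathbb E\int_{\mathcal A}f\hat r\lesssim\sum_ae(a)\min(1,\Lambda/a)^{1/2}\lesssim e(\Lambda),
$$
because $0<\beta<1/2$. For $l\ne0$, this contribution is at most $\int_{\mathcal A}f\cdot\mathbb E\int f\hat r\lesssim\Lambda\varepsilon_n\lesssim e(\Lambda)$. Hence $\mathrm{Reg}(\hat h)\lesssim e(\Lambda)+a_0$.

It remains to compare the two Bayes risks. The density $f_j$ has mass at least $1-\Lambda-\Lambda/c_1$ on $\{q_j>1-c_1\}$. If $\Lambda\le c_1/4$, the sets $\{i:q_j(Y_i)>1-c_1\}$ are therefore anchors, by Lemma S1(c), and Lemma S2(ii) applies. Otherwise $\sqrt{\log n/n}\lesssim e(\Lambda)$, and Lemma S2(i) applies. ∎

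### S4.2. Theorem 4

The function $a\mapsto w(r(a))-a$ is continuous and decreasing, and has a unique zero $a_*\in(0,1]$. Put $r_*=r(a_*)\ge\varepsilon_n$. If $\gamma>0$, then $a_*\asymp r_*^\gamma$, which gives $r_*\asymp n^{-\beta/(1+\gamma(1-\beta))}$. If $\gamma=0$, then $a_*\asymp1/\log n$. In both cases the rate of Theorem 4 is
$$
r_*a_*^2=a_*e(a_*).
$$
The first rate of Theorem 5 is $\varepsilon_nw(\varepsilon_n)^2$. By the choice of $\eta$,
$$
a_0+\sqrt{\log n/n}\lesssim\varepsilon_n^{1+2\eta}\le\varepsilon_nw(\varepsilon_n)^2\le r_*a_*^2. \tag{12}
$$
By Lemma S2(i), it suffices in both theorems to bound the regret. Insert Proposition S3 in (10):
$$
\mathrm{Reg}(\hat h)\lesssim\frac1n+\mathbb E\int f\,F(\hat r),\qquad F(t)=t\,w(t)\min\{1,w(t)G(\Xi)\}. \tag{13}
$$
By (2), $tw(t)\le t^2w(t_0)/t_0$ for $t\ge t_0$. On a level $a\le a_*$, take $t_0=r(a)$ and use (8). This gives
$$
\mathbb E\int_{\mathcal L_a}fF(\hat r)\lesssim e(a)w(r(a))\le a_*e(a_*)(a/a_*)^{\beta-\eta},
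$$
which sums to $O(a_*e(a_*))$. On the higher levels, take $t_0=r_*$ to get
$$
F(\hat r)\le r_*a_*^2G(\Xi)+\hat r^2a_*/r_* .
$$
By (3) and (8), these levels contribute at most a constant times
$$
r_*a_*^2+\frac{a_*}{r_*}\sum_{a>a_*}ar(a)^2\lesssim r_*a_*^2. \qquad∎
$$

### S4.3. Theorem 5

The bound on $\Theta^b$ follows from Theorem 2. On $\Theta_{\gamma,K}\cap\Theta^b$, apply Lemma S6 with $A=Cw(\varepsilon_n)^2$, as allowed by Proposition S3 and (2).

Now let $J=2$ and $\theta\in\Theta_{\gamma,K}$, and suppose that a labelled sequence is available. Project its empirical transition matrix on the set given by Assumption 1. The result satisfies $\mathbb E\|\hat Q-Q\|\lesssim n^{-1/2}$. Estimate $u_j=\pi_jf_j$ by Proposition S4, with $B_i=\mathbf 1\{X'_i=j\}$, and put $\hat f_j=\hat u_j/\hat\pi_j$, where $\hat\pi$ is stationary for $\hat Q$. The plug-in classifier satisfies (13), by the same proof.

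Let $\Delta_j=|\hat u_j/\pi_j-f_j|$. Replacing $\pi$ by $\hat\pi$ changes the normalized likelihood vector by $O(\|\hat Q-Q\|)$. Hence
$$
\hat r\lesssim\|\hat Q-Q\|+\mathbf 1\{\Delta_1+\Delta_2\ge f/2\}+t_1+t_2,\qquad t_j=\Delta_jf_{3-j}/f^2 .
$$
Since $F$ is nondecreasing and $F(2t)\lesssim F(t)$, we may treat these terms separately in (13). The first contributes $O(n^{-1/2})$. The second contributes $O(a_0)$, by (5) and the sum in (11).

For $t_j$, we have $fF(t_j)\le\Delta_j$, so the set $\{f_j\le a_0\}$ contributes $O(a_0)$ by (5). Next, $t_j\le\Delta_j/f_j$. Also $q_{3-j}G(\Xi)\lesssim f_j^{-\eta}$, as one checks separately when $f_j$ is the smaller and the larger density. On $\{a/2<f_j\le a\}$ with $a>a_0$, we get from (2), and from $w=1$ on $[1,\infty)$,
$$
fF(t_j)\lesssim a^{-\eta}\Delta_j\,w(\Delta_j/a)^2\le a^{-\eta}w(r(a))^2\Big\{e(a)+\frac{\min(\Delta_j^2,a\Delta_j)}{e(a)}\Big\}.
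$$
By (5), these sets contribute at most a constant times
$$
\sum_aa^{-\eta}w(r(a))^2e(a)\lesssim\varepsilon_nw(\varepsilon_n)^2\sum_aa^{\beta-3\eta}\lesssim\varepsilon_nw(\varepsilon_n)^2 .
$$
We conclude with (12). ∎

## S5. Proof of the lower bounds in Theorems 2, 4 and 5

### S5.1. A reduction

We use a form of Assouad's method [22].

**Lemma S7.** *Let $\theta_\sigma\in\Theta$, $\sigma\in\{-,+\}^N$, share the same $Q$, the same $f$ and the same anchors. Suppose that*
$$
n\sum_j\int(f_j^\sigma-f_j^{\sigma'})^2/f\lesssim1 \tag{14}
$$
*whenever $\sigma$ and $\sigma'$ differ in one coordinate. Let $L\le n/4$, and let $\nu$ be a measure bounded above by the law of $Y_{-L:L}$ under every $\theta_\sigma$. Let $E_1,\dots,E_N$ be disjoint sets with the following property. When $Y_{i-L:i+L}\in E_k$, the largest entry of $\phi_i$ exceeds the others by at least $\kappa$ under every $\theta_\sigma$, and the mode changes when $\sigma_k$ is flipped. Then every clusterer satisfies*
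$$
\max_\sigma\mathcal E_n(\theta_\sigma,g)\ge c\,\kappa\,\nu\Big(\bigcup_kE_k\Big)-C\exp(-cn).
$$
*This remains true with a labelled sequence if (14) holds with denominator $f_j^\sigma$.*

*Proof.* By Lemma S2(ii), it suffices to bound from below the average over $\sigma$ of the regret of one classifier. Pair $\sigma$ with the vector obtained by flipping $\sigma_k$. When $Y_{i-L:i+L}\in E_k$, the two conditional regrets at $i$ sum to at least $\kappa$.

By Lemma S1(a), each of the two laws of the data is at least $\delta^2$ times the product of $\nu$ and the laws of the two outer blocks. By Lemma S1(f), the two laws for the outer blocks have bounded divergence. The Bretagnolle–Huber inequality $\int\min(dP,dP')\ge\frac12\exp(-\mathrm{KL}(P,P'))$ then shows that the two expected regrets on this event sum to at least $c\kappa\nu(E_k)$. Sum over $k$, and average over $\sigma$ and $L<i\le n-L$. Under the stronger form of (14), a labelled sequence adds only a constant to the divergence. ∎

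### S5.2. The common construction

Fix any $Q$ satisfying Assumption 1. Take disjoint cubes $B_1,\dots,B_J,B_R,B_T$ in $\{y_1>1/2\}$. Each cube $B_\bullet$ carries a smooth probability density $\chi_\bullet$, which is constant and at least $1$ on a subcube $B_\bullet^\circ$. Observations in $B_R$ will reveal state $1$, and those in $B_T$ will produce ties.

Given a small height $e$ and a fixed box $S$, place $2N\asymp\ell^{-d}$ disjoint cells of side $\ell=Ce^{1/s}$ in $S$. Index them by $(k,\pm)$. They carry translates $\xi_{k,\pm}$ of one smooth bump with values in $[0,1]$, equal to $1$ on the concentric cube of side $\ell/2$. Call $S_k$ this smaller cube in the cell $(k,+)$. By taking $C$ large, we make the Hölder norm of any sum $e\sum\pm\xi_{k,\pm}$ as small as we wish.

For a state $x\ne1$ and functions $f_j^\circ$ specified below, set
$$
f_j^\sigma=m_j\Big\{(1-\omega)\chi_j+\frac\omega J\sum_{k\le J}\chi_k\Big\}+f_j^\circ+e\sum_k\big(\mathbf 1_{j=1}\,\xi_{k,\sigma_k}+\mathbf 1_{j=x}\,\xi_{k,-\sigma_k}\big).
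$$
Here $\omega$ is at most a small constant $\omega_0$, and $m_j\in[1/2,1]$ normalizes the density. Neither $m_j$ nor $f$ depends on $\sigma$.

Integrating over $B_1,\dots,B_J$ gives Assumption 2 with constant $1/2-C\omega\ge1/4$. Assumption 3 holds for $R\ge R_0$. On $B_j^\circ$ we have $q_j\ge1-C\omega$, so the sets $\{i:Y_i\in B_j^\circ\}$ are common anchors.

We use Lemma S7 with $L=1$ and $\nu=\delta^3f^{\otimes3}$. Let
$$
\tau_j=\frac{\delta^2}{Q_{1j}Q_{j1}}\quad(j=1,2),\qquad \tau_j=\frac{\delta^2}{2Q_{1j}Q_{j1}}\quad(j>2).
$$
If $X_{i-1}=X_{i+1}=1$ is known and $q(Y_i)\propto(\tau_j)$, the posterior of $X_i$ is proportional to $(1,1,\frac12,\dots,\frac12)$.

### S5.3. Theorem 2

Take $\omega=c\Lambda$, $x=2$, $S=B_T^\circ$, $e=e(\Lambda)+a_0$ and
$$
f_j^\circ=\tfrac18\mathbf 1_{j=1}\chi_R+\omega\tau_j\chi_T .
$$
At any point, a bump is added to at most one density. Hence the overlap is at most $C\omega\le\Lambda$. The left side of (14) is at most
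$$
\frac{Cne^2\ell^d}{\Lambda+e}\asymp\frac{ne^{1/\beta}}{\Lambda+e}\lesssim1.
$$
Let $E_k=B_R^\circ\times S_k\times B_R^\circ$. On this event both neighbours are in state $1$. The mode is therefore the state that receives $\xi_{k,+}$, with gap $\kappa\asymp e/(\Lambda+e)$. Since $\nu(\bigcup E_k)\gtrsim\Lambda+e$, Lemma S7 gives the lower bound $ce$. ∎

### S5.4. Theorem 4

Here we perturb the densities in the revealing region. Rows $1$ and $2$ of $Q$ are not proportional, so there is $x\ne1$ with $Q_{1x}/Q_{11}\ne Q_{2x}/Q_{21}$. Let $\iota\in\{-1,1\}$ be the sign of $Q_{1x}/Q_{11}-Q_{2x}/Q_{21}$.

With small constants $c_2,c_3,c_4$, chosen in this order, put
$$
e=e(a_*),\qquad a=c_4a_*,\qquad \varrho=e/a,\qquad t=c_3\varrho .
$$
Then $\varrho=r_*/c_4\to0$. Take $\omega=\omega_0$. Let $S$ be one half of $B_R^\circ$ and $S'$ the other half. Set
$$
f_j^\circ=a(\mathbf 1_{j=1}+t\mathbf 1_{j\ne1})\chi_R+\tfrac18\tau_j'\chi_T,
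$$
where $\tau_1'=\tau_1\exp(-2\iota c_2\varrho)$ and $\tau'_j=\tau_j$ for $j\ne1$. Let $E_k=S'\times B_T^\circ\times S_k$.

We compute $\log(\phi_i(1)/\phi_i(2))$ on $E_k$. First set $t=0$ in the likelihood vectors of $Y_{i-1}$ and $Y_{i+1}$. By Lemma S1(b), this changes the result by at most $Ct$.

If $\sigma_k=+$, both neighbours are then in state $1$, and the log-ratio equals $-2\iota c_2\varrho$. If $\sigma_k=-$, it equals
$$
-2\iota c_2\varrho+\log\frac{1+zQ_{1x}/Q_{11}}{1+zQ_{2x}/Q_{21}},\qquad z=\frac{\varrho\,v_x}{\chi_R(Y_{i+1})\,v_1},
$$
where $v$ is the backward message at time $i+1$. We have $z\asymp\varrho$, whatever the other observations. So, for small $c_2$, the logarithm has sign $\iota$ and absolute value at least $4c_2\varrho$.

Choose $c_3$ so that $Ct\le c_2\varrho$. The true log-ratio then has absolute value at least $c_2\varrho$, and changes sign with $\sigma_k$. Every other state has about half the posterior probability of state $1$. We can thus take $\kappa\asymp\varrho$.

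We check the divergence constraint. Outside $B_R$, the likelihood ratios are bounded independently of $K$ and $\gamma$, so this region contributes at most $K_0-1$. The cube $B_R$ contributes at most
$$
2aL_\gamma(2/t)\le\frac{2c_4a_*}\eta\,G(2/c_3)\,G(1/r_*)=\frac{2c_4}\eta\,G(2/c_3).
$$
This is at most $1$ for small $c_4$. Hence $\theta_\sigma\in\Theta_{\gamma,K}$.

Finally, the left side of (14) is $O(ne^{1/\beta}/a)=O(1)$, and $\nu(\bigcup E_k)\gtrsim a^2$. Lemma S7 gives the lower bound $c\varrho a^2\asymp r_*a_*^2$. ∎

### S5.5. Theorem 5

Fix a function $\Omega:\mathbb R\to[0,1]$ that vanishes on $(-\infty,0]$, is positive and smooth on $(0,\infty)$, equals $z^{\lceil s\rceil}$ for small $z>0$, and equals $1$ on $[1/4,\infty)$. Take $\omega=\omega_0$, $x=2$, $S=B_T^\circ$ and $e=\varepsilon_n$. With $t=c\varepsilon_n$ and $a=c'w(\varepsilon_n)$, set
$$
f_1^\circ=\omega\tau_1(1+t),\qquad f_j^\circ(y)=\omega\tau_j\{t+\Omega(y_1-a)\}\quad(j\ne1).
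$$
Then $f\ge\omega_0\delta^2=:b_0$.

The likelihood ratios are at most $C/(t+\Omega(y_1-a))$. Since $\gamma\lceil s\rceil\le1/2$, the region $\{y_1>a\}$ contributes at most $K_0-1$ to the divergences, after enlarging $K_0$. The slab $\{y_1\le a\}$ contributes at most $CaL_\gamma(C/t)$, which is at most $1$ for small $c'$. All densities are bounded below on the cells, so both forms of (14) hold.

Let $E_k=\{y_1\le a\}\times S_k\times\{y_1\le a\}$. On the slab, $q$ is within $Ct$ of $(1,0,\dots,0)$. For small $c$, the mode is thus the state that receives $\xi_{k,+}$, with gap of order $\varepsilon_n$. Since $\nu(\bigcup E_k)\gtrsim a^2$, Lemma S7 gives the lower bound $c\varepsilon_nw(\varepsilon_n)^2$, with or without labels. For $\Theta^b$, the choice $t=0$ and $a=1/4$ gives $c\varepsilon_n$. ∎

## S6. Proof of Theorem 6 and of Example 1

### S6.1. Preliminary

For any probability measure $\mu$ on the line, the correlation integral satisfies
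$$
\mathcal C(t)\asymp\sum_{k\in\mathbb Z}\mu\big([kt,(k+1)t)\big)^2 .
$$
The Cauchy–Schwarz inequality then gives three facts.

- For $x\ge1$, $\mathcal C(xt)\lesssim x\,\mathcal C(t)$. In particular, bi-Lipschitz maps preserve the order of $\mathcal C$.
- If $\mu$ is supported in an interval of length $\ell$, then $\mathcal C(t)\gtrsim\min(1,t/\ell)$.
- Uniformly in $x$, $\mu\otimes\mu\{|u+u'-x|\le t\}\lesssim\mathcal C(t)$.

A stationary two-state chain is reversible. So the log-odds of $X_0$ given $(Y_l)_{l\ne0}$ is
$$
T=\log\frac{1+U^-}{1-U^-}+\log\frac{1+U^+}{1-U^+}-\log\frac{\pi_1}{\pi_2},
$$
where $U^-$ depends on the past and $U^+$ on the future. Both have law $\mu_\theta$, and $|U^\pm|\le1-2\delta$. By Lemma S1(a), we may treat $U^-,Y_0,U^+$ as independent, up to constant factors. Hence
$$
\mathbb P(\Gamma\le t)\lesssim\mathcal C_\theta(t). \tag{15}
$$
Under the symmetry in (ii), $\pi$ is uniform and $\mu_\theta$ is symmetric. In that case we also have $\mathbb P(|T|\le t)\gtrsim\mathcal C_\theta(t)$.

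Let $L\asymp\log n$ satisfy $\rho^L\le1/n$, and let $\theta'\in\mathcal N_n(\theta)$. By Lemma S1(b) and $f\ge b$, the conditional laws of the states under $\theta$ and $\theta'$ differ by $O(\varepsilon_n)$. The ratios of predictive densities are thus $1+O(\varepsilon_n)$. So, for large $n$,
$$
\text{the density ratio of }Y_{-L:L}\text{ under }\theta'\text{ and }\theta\text{ lies in }[1/2,2]. \tag{16}
$$

By Lemma S1(a) and (e), $\mathbb P(\Gamma\ge c)\ge c$. So one state, say $1$, leads by at least $c$ with probability at least $c/2$. Fix a large constant $m$. Let $V_1$ be the set of $i\in(m,n-m]$ for which state $1$ leads by at least $3c/4$ under $\theta$, given $Y_{i-m:i+m}$. By Lemma S1(b), Lemma S1(c) and (16), $V_1$ is an anchor for every $\theta'\in\mathcal N_n(\theta)$.

### S6.2. Upper bounds

By (15), Lemma S6 applies with $A=C\mathcal C_\theta(\varepsilon_n)$. Also $1/n\le\varepsilon_n^2\lesssim\varepsilon_n\mathcal C_\theta(\varepsilon_n)$. Lemma S2(ii) now gives (i).

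For $\theta'\in\mathcal N_n(\theta)$, the variables $U$ computed under $\theta$ and $\theta'$ are both within $C\varepsilon_n$ of one function of $Y_{-L:-1}$. By (16), $\mathcal C_{\theta'}(\varepsilon_n)\lesssim\mathcal C_\theta(C\varepsilon_n)\lesssim\mathcal C_\theta(\varepsilon_n)$. Applying (i) to $\theta'\in\Theta^{b/2}$ gives the upper bound in (ii).

### S6.3. Lower bound

Let $T_L$ be the log-odds of $X_0$ under $\theta$, given $(Y_l)_{0<|l|\le L}$. Then $|T_L-T|\lesssim1/n$. For a small constant $c_5$, we therefore have $\mathbb P(|T_L|\le c_5\varepsilon_n)\gtrsim\mathcal C_\theta(\varepsilon_n)$.

Divide the cube on which $f_1=f_2$ into at least $4/(c_5(1-\rho))$ equal subcubes, their number being constant. For a subcube $S$, put
$$
N_S=\sum_{0<|l|\le L}\rho^{|l|}\mathbf 1\{Y_l\in S\}.
$$
Since $\sum_SN_S\le2/(1-\rho)$, at least half of the subcubes have $N_S\le c_5$, for every outcome. So there is a deterministic $S$ for which the event $E=\{|T_L|\le c_5\varepsilon_n,\ N_S\le c_5\}$ has probability at least $c\,\mathcal C_\theta(\varepsilon_n)$.

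Place the cells of Section S5.2 in $S$, with $e=\varepsilon_n$. Add $e\sum_k\sigma_k(\xi_{k,+}-\xi_{k,-})$ to $f_1$ and subtract it from $f_2$. The resulting parameters lie in $\mathcal N_n(\theta)$ and satisfy (14). Let $E_k=E\cap\{Y_0\in S_k\}$.

On $E_k$, the central observation has a log-likelihood ratio of sign $\sigma_k$ and absolute value at least $2\varepsilon_n/R$. By Lemma S1(b), the other observations contribute at most $C(c_5\varepsilon_n+1/n)$ to the log-odds. For small $c_5$, the mode is thus determined by $\sigma_k$, with gap of order $\varepsilon_n$.

By (16), we may take for $\nu$ half the law of $Y_{-L:L}$ under $\theta$. Lemma S1(a) gives $\nu(\bigcup E_k)\gtrsim\mathcal C_\theta(\varepsilon_n)$, and Lemma S7 concludes. ∎

### S6.4. Example 1

Given $U=u$, the next observation $Y$ has density $1+u\psi$, and the next value of $U$ is
$$
\lambda\,\frac{u+\psi(Y)}{1+u\psi(Y)}.
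$$
With probability $p$ this equals $\lambda u$. Otherwise it has a density bounded uniformly in $|u|\le|\lambda|$. Iterating the stationarity equation gives
$$
\mu_\theta=(1-p)\sum_{k\ge0}p^k\mu_k,
$$
where $\mu_0$ has a bounded density on $[-1,1]$ and $\mu_k$ is its image under $u\mapsto\lambda^ku$.

For $k\le l$, we have $\mu_k\otimes\mu_l\{|u-u'|\le t\}\lesssim\min(1,t|\lambda|^{-k})$. For $k=l$ the reverse inequality also holds, by the second fact of Section S6.1. Therefore
$$
\mathcal C_\theta(t)\asymp\sum_{k\ge0}p^{2k}\min(1,t|\lambda|^{-k}).
$$
This has order $t$, $t\log(1/t)$ or $t^{2\log p/\log|\lambda|}$, according as $p^2$ is smaller than, equal to or larger than $|\lambda|$. ∎
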